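\documentclass[fleqn,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NP}{\ensuremath{\mathbb{NP}}}
\newcommand{\PP}{\ensuremath{\mathbb{P}}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{clai}{Claim}
\newtheorem{observation}{Observation}

\begin{document}

\title{Finding Dominating Induced Matchings in $S_{i,j,k}$-Free Graphs in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A {\em dominating induced matching} ({\em d.i.m.}) of a graph $G$ is an edge set $M$ such that each edge of $G$ has a common vertex with exactly one member of $M$. Deciding whether one exists is the {\em Dominating Induced Matching} ({\em DIM}) problem, also called {\em Efficient Edge Domination}.

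DIM is \NP-complete. Polynomial algorithms were known for $P_{10}$-free graphs and for graphs excluding one of a few small subdivided claws. We prove that weighted DIM is solvable in polynomial time whenever any fixed disjoint union of paths and subdivided claws is forbidden as an induced subgraph. This confirms a conjecture of Hertz, Lozin, Ries, Zamaraev and de Werra, and it determines the complexity of DIM for every class defined by finitely many forbidden induced subgraphs. For $P_t$-free graphs we obtain a linear-time algorithm for every fixed $t$; this was known for $t\le 7$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a finite simple graph. A set $M\subseteq E$ is a {\em dominating induced matching} ({\em d.i.m.}) of $G$ if each edge of $G$ has a common vertex with exactly one edge of $M$. Equivalently, $M$ is an efficient dominating set of the line graph of $G$. The {\sc Dominating Induced Matching} (DIM) problem, or {\sc Efficient Edge Domination} problem, is to decide whether $G$ has a d.i.m. In {\em weighted DIM}, the edges carry integer weights, and the task is to find a d.i.m.\ of minimum weight or to report that there is none.

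DIM is \NP-complete \cite{GSSH}, and much of the work on it concerns forbidden induced subgraphs. We write $P_t$ for the chordless path on $t$ vertices. For $i,j,k\ge 0$, the tree $S_{i,j,k}$ consists of three paths with $i$, $j$ and $k$ edges that start at a common vertex and are otherwise disjoint. The disjoint union of $d$ copies of $S_{t,t,t}$ is denoted by $dS_{t,t,t}$, and $\cS$ is the class of graphs in which every component is some $S_{i,j,k}$.

Polynomial algorithms for DIM are known for graphs that are $S_{1,1,1}$-free \cite{CKL}, $S_{1,2,3}$-free \cite{KLP}, $S_{2,2,2}$-free \cite{HLRZW}, $S_{1,2,4}$-free \cite{BM124}, $S_{2,2,3}$-free \cite{BM223} or $S_{1,1,5}$-free \cite{BM115}. For paths, Brandst\"adt and Mosca gave a linear-time algorithm for $P_7$-free graphs \cite{BM7}, followed by polynomial algorithms for $P_8$-free \cite{BM8}, $P_9$-free \cite{BM9} and $P_{10}$-free graphs \cite{BM10}. To our knowledge, the case of $P_{11}$ was open.

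In the other direction, Cardoso, Korpelainen and Lozin \cite{CKL} proved the following (see also \cite[Theorem 1.1]{HLRZW}): if $\PP\ne\NP$ and a finite set $\cF$ of graphs contains no member of $\cS$, then DIM is not solvable in polynomial time for $\cF$-free graphs. Hertz, Lozin, Ries, Zamaraev and de Werra \cite[Conjecture 1]{HLRZW} conjectured that all the remaining cases are polynomial. We prove their conjecture, also for the weighted problem.

\begin{theorem}\label{thm:main}
For all fixed $d,t\ge 1$, weighted DIM is solvable in polynomial time for $dS_{t,t,t}$-free graphs.
\end{theorem}

Every graph in $\cS$ is an induced subgraph of some $dS_{t,t,t}$. Together with \cite{CKL}, this gives:

\begin{corollary}\label{cor:dichotomy}
Assume $\PP\ne\NP$ and let $\cF$ be a finite set of graphs. Then DIM, with or without weights, is solvable in polynomial time for $\cF$-free graphs if and only if $\cF\cap\cS\neq\emptyset$.
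\end{corollary}

For forbidden paths, a separate and shorter argument gives the optimal order of running time. Here an arithmetic operation on weights counts as one step.

\begin{theorem}\label{thm:linear}
There is a function $f$ such that weighted DIM is solvable in time $f(t)\,(n+m)$ for $P_t$-free graphs with $n$ vertices and $m$ edges.
\end{theorem}

The constants in both theorems come from Ramsey arguments and are very large. The degree of the polynomial in Theorem \ref{thm:main} depends on $d$ and $t$; we do not know whether this can be avoided.

\medskip

The proof of Theorem \ref{thm:main} starts from a theorem of Bourneuf, Masa\v{r}\'ikov\'a, Nadara and Pilipczuk \cite{BMNP}: after the neighborhoods of boundedly many vertices are removed, an $S_{t,t,t}$-free graph decomposes into parts of at most half its size. Guessing a d.i.m.\ on these neighborhoods creates polynomially many cases at each of logarithmically many levels, which is too many. We reduce the number of cases at each level to a constant. The point is that a d.i.m.\ has at most two possible traces on a vertex set held together by $4$-cycles. Such a set can therefore play the role of a single vertex in a separator, however large it is.

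Several ingredients come from earlier work. The rules for $4$-cycles and triangles and the deletion of settled vertices are standard for DIM \cite{BHN,BM8,CKL,HLRZW}, and \cite{BM8} already groups triangles along $4$-cycles. Final reductions to matching occur in \cite{HLRZW} and, for independent sets, in \cite{CPPT}. Our separator argument parallels work on graphs that exclude a complete bipartite graph, by Lozin and Razgon \cite{LR}, Abrishami et al.\ \cite{ACDPR}, and Hajebi and Spirkl \cite{HS}; in particular, Lemma \ref{lem:catch} is an analogue of \cite[Lemma 6.2]{HS}. The closest algorithm is that of Chudnovsky and Rz\k{a}\.zewski \cite{CR} for independent sets. They also replace the neighborhoods in \cite{BMNP} by more manageable separators, and they also treat disconnected forbidden graphs by first hitting all long claws. These results need the excluded complete bipartite graph, whereas graphs with a d.i.m.\ can contain arbitrarily large ones as induced subgraphs.

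\section{Definitions and Basic Properties}\label{sec:basic}

\subsection{Basic notions}

For $U\subseteq V$, let $G[U]$ be the subgraph induced by $U$, and let $G-U=G[V\setminus U]$. The set $N(U)$ consists of the vertices outside $U$ with a neighbor in $U$, and $N[U]=N(U)\cup U$. Two disjoint sets are {\em complete} to each other if all edges between them are present, and {\em anticomplete} if none is. We identify components and triangles with their vertex sets. A graph is {\em $\cF$-free} if no induced subgraph of it is isomorphic to a member of $\cF$. A {\em $4$-cycle} need not be induced.

A coloring of $V$ with black and white is {\em feasible} if the white vertices form an independent set and each black vertex has exactly one black neighbor, its {\em mate}. The d.i.m.s of $G$ correspond to the feasible colorings: the black vertices are the ends of the edges of the d.i.m.

An {\em instance} $(G,c)$ assigns costs $c(v,\mathrm{black}),c(v,\mathrm{white})\in\mathbb{Z}\cup\{\infty\}$ to each vertex $v$. The cost of a coloring is the sum of the costs of its colors, and $\opt(G,c)$ is the least cost of a feasible coloring ($\infty$ if there is none). To {\em forbid} a color at a vertex means to give it cost $\infty$.

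Let $\omega$ be an edge weighting, and let $M$ be a d.i.m.\ with white set $W$. The edges of $M$ have no white end, and every other edge has exactly one. Hence
\[
\omega(M)=\omega(E)-\sum_{v\in W}\ \sum_{e\ni v}\omega(e).
\]
Thus weighted DIM is the special case $c(v,\mathrm{black})=0$, $c(v,\mathrm{white})=-\sum_{e\ni v}\omega(e)$. We describe how to compute $\opt(G,c)$. An optimal coloring is recovered by recording the choices that attain the minima.

\subsection{Forced colors and the reduction step}

\begin{observation}\label{obs:forced}
Every feasible coloring has the following properties.
\begin{itemize}
\item[$(i)$] The colors alternate along each $4$-cycle.
\item[$(ii)$] Each triangle has exactly one white vertex, and its other two vertices are mates.
\item[$(iii)$] If two triangles have exactly one common vertex, then it is white. If $abc$ and $bcd$ are distinct triangles, then $a$ is white.
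\end{itemize}
\end{observation}

{\bf Proof.} Every cycle has a white vertex, and the two neighbors of this vertex on the cycle are black. This gives $(ii)$. On a $4$-cycle, the fourth vertex has two black neighbors and so is white, which gives $(i)$. In $(iii)$, a black common vertex would have a mate in each of the two triangles. In the second case, $b$ and $c$ have the same color by $(i)$, so both are black and $a$ is white.
\qed

\medskip

Let $Y\subseteq V$ and let $\psi$ be a feasible coloring of $G[Y]$.

\medskip

{\bf Reduction Step $(Y,\psi)$.} At each vertex outside $Y$, forbid every color that $\psi$ gives to one of its neighbors in $Y$. Then delete $Y$.

\medskip

Every black vertex of $Y$ has its mate in $Y$. Therefore the least cost of a feasible coloring of $G$ extending $\psi$ equals the cost of $\psi$ plus the optimum of the reduced instance.

Let $G^{\square}$ be the spanning subgraph of $G$ formed by the edges that lie on $4$-cycles. We call $G$ {\em clean} if its triangles are pairwise disjoint and $G^{\square}$ is bipartite. Clean graphs are $K_4$-free, and their induced subgraphs are clean. Applying the Reduction Step repeatedly to a white vertex given by Observation \ref{obs:forced} $(iii)$ makes the triangles disjoint. If $G^{\square}$ is then not bipartite, there is no feasible coloring by Observation \ref{obs:forced} $(i)$. So in polynomial time we can pass to a clean induced subgraph or find that the optimum is $\infty$.

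\subsection{Classes and guards}\label{sec:guards}

Let $G$ be clean. The components of $G^{\square}$ are the {\em classes} of $G$, and the two parts of the bipartition of a class are its {\em sides}. A class with one vertex has one empty side.

A {\em guard} is either a vertex or a class; a vertex $v$ and the class $\{v\}$ count as different guards. A vertex {\em catches} a set $Y\subseteq V$ if it belongs to $Y$. A class {\em catches} $Y$ if $Y$ meets both of its sides. So $Y$ is caught by at most $2|Y|$ guards. A set $F$ of guards catches $Y$ if one of its members does; otherwise $Y$ {\em avoids} $F$. If $Y$ avoids $F$, then so does every subset of $Y$.

Let $V(F)$ be the set of those guards in $F$ that are vertices. A {\em choice} for $F$ is a vertex set obtained as the union of one side of each class in $F$. There are at most $2^{|F|}$ choices.

\begin{observation}\label{obs:choice}
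Let $F$ be a set of guards of $G$.
\begin{itemize}
\item[$(i)$] If $G$ is an induced subgraph of a graph with a feasible coloring $\varphi$, then some choice for $F$ is entirely white under $\varphi$.
\item[$(ii)$] For every choice $W$, the set $V\setminus(W\cup V(F))$ avoids $F$.
\item[$(iii)$] If $Y$ avoids $F$, and the sides forming $W$ are picked independently and uniformly at random, then $W\cap Y=\emptyset$ with probability at least $2^{-|Y|}$.
\end{itemize}
\end{observation}

{\bf Proof.} Part $(i)$ follows from Observation \ref{obs:forced} $(i)$, and $(ii)$ from the definitions. For $(iii)$, note that $Y$ meets at most $|Y|$ classes in $F$, each on one side only.
\qed

\begin{lemma}\label{lem:catch}
For all $q,p\ge 1$ there is a number $h(q,p)$ with the following property. Let $G$ be clean, and let $\cY$ be a family of nonempty vertex sets of size at most $q$, no $p$ of which are pairwise anticomplete. Then some set of at most $h(q,p)$ guards catches every member of $\cY$. Such a set can be found in time polynomial in $|V|+|\cY|$.
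\end{lemma}

{\bf Proof.} Greedily select a maximal subfamily $Y_1,\ldots,Y_r$ such that no guard catches two of its members. Let $F$ consist of all guards that catch some $Y_i$. By maximality, $F$ catches every member of $\cY$. As $|F|\le 2qr$, it remains to bound $r$.

The sets $Y_i$ are pairwise disjoint. Number the vertices within each of them. For $i<j$, label the pair $ij$ with $0$ if $Y_i$ and $Y_j$ are anticomplete. Otherwise label it with some $(\alpha,\beta)$ such that the $\alpha$-th vertex of $Y_i$ is adjacent to the $\beta$-th vertex of $Y_j$. There are at most $q^2+1$ labels. If $r$ is large enough in terms of $q$ and $p$, Ramsey's theorem gives $\max\{p,6\}$ indices whose pairs all have the same label, and this label is not $0$. After renumbering, we obtain $a_i,b_i\in Y_i$ for $1\le i\le 6$ with $a_ib_j\in E$ whenever $i<j$.

Now $\{a_1,a_2\}$ is complete to $\{b_3,\ldots,b_6\}$, and $\{a_1,\ldots,a_4\}$ is complete to $\{b_5,b_6\}$. All edges of these two complete bipartite subgraphs lie on $4$-cycles, and both subgraphs contain $a_1b_5$. Thus $a_1,\ldots,a_4$ lie on one side of a class and $b_3,\ldots,b_6$ on the other. This class catches both $Y_3$ and $Y_4$, a contradiction.
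\qed

\section{The Structure of Clean $dS_{t,t,t}$-Free Graphs}\label{sec:structure}

Throughout this section, $d$ and $t$ are fixed, and all graphs have at most $n$ vertices. A vertex set is {\em small} if it has at most $n/2$ vertices. We keep the same $n$ when we pass to induced subgraphs.

\subsection{Light and heavy vertices}

Let $s=3t+1$, and let $r$ be such that every $K_4$-free graph on $r$ vertices has an independent set of size $s$. Put
\[
\lambda=2^{t+1}tr,\qquad
\kappa=\lambda+\binom{\lambda}{2}+\lambda\,h(t,3)+\binom{\lambda}{s}h(st,3t).
\]

Let $G$ be clean. For a vertex $v$ and a set $F$ of guards, let $R_G(v,F)$ be the set of last vertices $p_\ell$ of the paths $(v,p_1,\ldots,p_\ell)$, $\ell\ge1$, for which $\{p_1,\ldots,p_\ell\}$ avoids $F$. Call $v$ {\em light} in $G$ if $R_G(v,F)$ is small for some $F$ with $|F|\le\kappa$; such an $F$ is a {\em witness} for $v$. Otherwise $v$ is {\em heavy}.

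By Observation \ref{obs:choice} $(ii)$ and $(iii)$, $R_G(v,F)$ is the union, over all choices $W$ for $F$, of the components of $G-(W\cup V(F)\cup\{v\})$ that contain a neighbor of $v$. Trying all $F$, we can thus find the light vertices and witnesses for them in polynomial time.

\begin{lemma}\label{lem:heavy}
If $G$ is clean and $S_{t,t,t}$-free, then fewer than $\lambda$ classes of $G$ contain a heavy vertex.
\end{lemma}

{\bf Proof.} Suppose that $U$ consists of $\lambda$ heavy vertices from different classes. For an independent set $I\subseteq U$ of size $s$, an {\em $I$-connector} is a set $T\subseteq V\setminus I$ with $|T|\le st$ and the following property: any two distinct vertices $u,v\in I$ are joined by an induced path whose inner vertices lie in $T$ and have no neighbor in $I\setminus\{u,v\}$.

\begin{clai}\label{cl:connector}
There are no $3t$ pairwise anticomplete $I$-connectors.
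\end{clai}

{\em Proof.} Otherwise identify $I$ with the vertex set of the tree $S_{t,t,t}$, and assign a different connector to each of its $3t$ edges. Replace each edge $uv$ by the path from $u$ to $v$ provided by its connector. These paths form an induced subdivision of $S_{t,t,t}$ in $G$, and such a subdivision contains an induced $S_{t,t,t}$.
\hfill $\diamond$

\medskip

Let $F$ consist of the following guards.
\begin{itemize}
\item[(a)] The vertices of $U$, and all vertices with two or more neighbors in $U$. Two vertices of $U$ have at most one common neighbor, because they do not lie on a common $4$-cycle. So these are at most $\lambda+\binom{\lambda}{2}$ vertices.
\item[(b)] For each $v\in U$, at most $h(t,3)$ guards that catch every set $\{p_1,\ldots,p_t\}$ for which $(v,p_1,\ldots,p_t)$ is an induced path. Lemma \ref{lem:catch} applies, since three pairwise anticomplete such sets would induce $S_{t,t,t}$ together with $v$.
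\item[(c)] For each independent set $I\subseteq U$ of size $s$, at most $h(st,3t)$ guards that catch every $I$-connector. They exist by Claim \ref{cl:connector} and Lemma \ref{lem:catch}.
\end{itemize}
Then $|F|\le\kappa$, and so $|R_G(v,F)|>n/2$ for all $v\in U$. Hence some vertex $y$ lies in $R_G(v,F)$ for more than $\lambda/2$ vertices $v\in U$. For each such $v$, take a path from $v$ to $y$ whose set $P_v$ of vertices other than $v$ avoids $F$. By taking shortcuts we may assume that the path is induced. Then $|P_v|\le t-1$ by (b).

By Observation \ref{obs:choice} $(iii)$ and averaging, there are a choice $W$ for $F$ and a set $U'$ of at least $(\lambda/2)\,2^{-(t-1)}=2tr$ of these vertices $v$ such that $P_v\cap W=\emptyset$ for all $v\in U'$. By Observation \ref{obs:choice} $(ii)$,
\begin{equation}\label{eq:union}
\textstyle\bigcup_{v\in U'}P_v \mbox{ avoids } F.
\end{equation}

For distinct $u,v\in U'$, draw an arc from $u$ to $v$ if $v$ has a neighbor in $P_u$. By (a), every out-degree is less than $t$. Each subgraph of the underlying undirected graph therefore has a vertex of degree less than $2t$, so this graph is $2t$-colorable. Thus some $r$ vertices of $U'$ span no arc. As $G$ is $K_4$-free, $s$ of them form an independent set $I$ of $G$.

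Let $T=\bigcup_{v\in I}P_v$. Then $|T|\le st$, and $T\cap I=\emptyset$ by (a). For distinct $u,v\in I$, the set $\{u,v\}\cup P_u\cup P_v$ induces a connected graph, because $y\in P_u\cap P_v$. A shortest path from $u$ to $v$ in this graph is induced. Its inner vertices have no neighbor in $I\setminus\{u,v\}$, since $I$ spans no arc. So $T$ is an $I$-connector. It avoids $F$ by (\ref{eq:union}), contrary to (c).
\qed

\subsection{Triangle frames}

Let $\cT$ be a set of pairwise disjoint triangles of a graph $G$, and let $V(\cT)$ be their union. Two vertices in different members of $\cT$ are {\em coupled} if they are joined by a path with no inner vertex in $V(\cT)$; the path may be a single edge. We call $\cT$ a {\em frame} of $G$ if each vertex of $V(\cT)$ is coupled with at most one vertex. The components of $G-V(\cT)$ are the {\em pieces} of the frame. The empty set is a frame, and its pieces are the components of $G$.

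We obtain frames from the following notion of Chudnovsky and Seymour \cite{CS}. An {\em extended strip decomposition} $(H,\eta)$ of $G$ consists of a simple graph $H$ and a partition of $V(G)$ into possibly empty sets $\eta(o)$, where $o$ ranges over the vertices, edges and triangles of $H$. In addition, each edge $xy$ of $H$ has two subsets $\eta(xy,x),\eta(xy,y)\subseteq\eta(xy)$, called its {\em interfaces} at $x$ and at $y$. Two conditions are required.
\begin{itemize}
\item[(E1)] The interfaces at a vertex of $H$ are pairwise complete to each other.
\item[(E2)] An edge of $G$ that does not lie inside one set $\eta(o)$ joins $\eta(xy,x)$ to $\eta(xz,x)$, or $\eta(xy,x)$ to $\eta(x)$, or $\eta(xy,x)\cap\eta(xy,y)$ to $\eta(xyz)$, for suitable $x,y,z$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 3]{BMNP}}]\label{thm:BMNP}
Given an $S_{t,t,t}$-free graph $G$, one can find in polynomial time a set $S_0$ of at most $3t+11$ vertices and an extended strip decomposition $(H,\eta)$ of $G-N[S_0]$ with the following properties. All interfaces are nonempty, and each of the sets $\eta(x)$, $\eta(xyz)$ and $\eta(x)\cup\eta(xy)\cup\eta(y)$, for vertices $x$, triangles $xyz$ and edges $xy$ of $H$, has at most $|V(G)|/2$ vertices.
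\end{theorem}

In the terminology of \cite{BMNP}, the decomposition is rigid, and each of the listed sets is contained in a particle. A similar theorem was proved independently in \cite{CCLMS}.

\begin{lemma}\label{lem:frame}
Given a clean $S_{t,t,t}$-free graph $G$, one can find in polynomial time a set $S$ of at most $3t+23$ vertices and a frame of $G-N[S]$ whose pieces are small.
\end{lemma}

{\bf Proof.} Take $S_0$ and $(H,\eta)$ from Theorem \ref{thm:BMNP}, and put $G'=G-N[S_0]$. By (E1), the degrees in $H$ are at most three, as $G$ is $K_4$-free. If $x$ has degree three, then each interface at $x$ has just one vertex, since otherwise two triangles of $G$ share an edge. These three vertices form a triangle $T_x$. Different vertices $x$ give different, and hence disjoint, triangles. Let $\cT$ be the set of all $T_x$. Disjointness implies:
\begin{equation}\label{eq:deg3}
\eta(xy,x)\cap\eta(xy,y)=\emptyset \mbox{ if both ends of the edge $xy$ have degree three.}
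\end{equation}

Partition $E(H)$ into {\em threads}, the classes of the smallest equivalence relation in which the two edges at each vertex of degree two are equivalent. A thread $\theta$ is a path or cycle $(x_0,\ldots,x_k)$, with $x_0=x_k$ in the case of a cycle, in which $x_1,\ldots,x_{k-1}$ have degree two in $H$. Let $\eta(\theta)$ be the union of
\begin{itemize}
\item the sets $\eta(e)$ for the edges $e$ of $\theta$,
\item the sets $\eta(x)$ for the vertices $x$ of $\theta$ that have degree at most two in $H$, and
\item the sets $\eta(xyz)$ for the triangles of $H$ that contain a vertex of $\theta$ having degree two in $H$.
\end{itemize}
Each edge, vertex or triangle of $H$ used here has all its vertices on $\theta$. It is used for no other thread, because two vertices of degree two in a triangle are adjacent and so lie on the same thread.

\begin{clai}\label{cl:frame}
$\cT$ is a frame of $G'$. Each piece is small or is contained in some $\eta(\theta)$.
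\end{clai}

{\em Proof.} Define {\em cells} to be the sets $\eta(\theta)$, the sets $\eta(x)\cup T_x$ for $x$ of degree three, the sets $\eta(x)$ for isolated $x$, and the sets $\eta(xyz)$ where $x,y,z$ all have degree three. Each vertex of $G'$ outside $V(\cT)$ lies in exactly one cell.

Every edge of $G'$ lies inside a cell. This is clear for an edge inside one $\eta(o)$. An edge of one of the first two types in (E2) lies in $\eta(x)\cup T_x$ if $x$ has degree three, and otherwise in $\eta(\theta)$, where $\theta$ is the thread of $xy$. For an edge of the third type, $x$ or $y$ has degree two by (\ref{eq:deg3}), so the edge again lies in $\eta(\theta)$.

It follows that each piece lies in one cell, and so does each path without inner vertices in $V(\cT)$. A piece in a cell other than the $\eta(\theta)$ is small by Theorem \ref{thm:BMNP}. Two coupled vertices must lie in a common $\eta(\theta)$. Each vertex of $V(\cT)$ lies in only one $\eta(\theta)$, and $\eta(\theta)$ contains at most two vertices of $V(\cT)$, one for each end of $\theta$. So $\cT$ is a frame.
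\hfill $\diamond$

\medskip

If every $\eta(\theta)$ is small, we return $S_0$ and $\cT$. Assume now that $|\eta(\theta)|>n/2$ for a thread $\theta=(x_0,\ldots,x_k)$. Then $k\ge2$, since for $k=1$ we would have $\eta(\theta)\subseteq\eta(x_0)\cup\eta(x_0x_1)\cup\eta(x_1)$. We shall cut this thread. For $A\subseteq V(H)$, let $\eta[A]$ be the union of all $\eta(o)$ such that $o$, viewed as a set of vertices, meets $A$. For $X\subseteq V(H)$, let $J(X)$ be the union of all interfaces at vertices of $X$.

\begin{clai}\label{cl:cut}
Each component of $G'-J(X)$ lies in a single $\eta(o)$, or in $\eta[C]$ for a component $C$ of $H-X$.
\end{clai}

{\em Proof.} If an edge of $G'-J(X)$ joins $\eta(o)$ to $\eta(o')$ with $o\ne o'$, then by (E2) one of its ends lies in an interface at a common vertex $x$ of $o$ and $o'$. Thus $x\notin X$. The claim follows because every $o$ is a clique of $H$, and so meets at most one component of $H-X$.
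\hfill $\diamond$

\medskip

Put into $X$ those of $x_0,x_1,x_{k-1},x_k$ that have degree at least two. If $\eta[\{x_2,\ldots,x_{k-2}\}]$ is not small, take the least $i$ for which $\eta[\{x_2,\ldots,x_i\}]$ is not small, and add $x_i$ and $x_{i+1}$ to $X$. We check that $\eta[C]$ is small for every component $C$ of $H-X$.
\begin{itemize}
\item If $C$ contains no vertex of $\theta$, then $\eta[C]$ is disjoint from $\eta(\theta)$, and hence small.
\item If $C$ consists of an end of $\theta$ of degree one, then $\eta[C]$ is small by Theorem \ref{thm:BMNP}.
\item Otherwise $C$ is a subpath of $(x_2,\ldots,x_{k-2})$. If $i$ was not defined, or if $C$ precedes $x_i$, then $\eta[C]$ is small by construction. If $C$ follows $x_{i+1}$, then no edge of $H$ joins $C$ to $\{x_2,\ldots,x_i\}$. So $\eta[C]$ is disjoint from $\eta[\{x_2,\ldots,x_i\}]$, and hence small.
\end{itemize}
By Claim \ref{cl:cut}, all components of $G'-J(X)$ are small. For each of the at most six vertices $x\in X$, pick two vertices from different interfaces at $x$, and let $S_1$ be the set of picked vertices. Then $J(X)\subseteq N[S_1]$ by (E1). We return $S=S_0\cup S_1$ and the empty frame.
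\qed

\subsection{Splitting into a bounded number of cases}

\begin{lemma}\label{lem:cases}
There is a constant $\gamma=\gamma(d,t)$ with the following property. Given a clean $dS_{t,t,t}$-free graph $G$, one can compute in polynomial time a list of at most $\gamma$ quadruples $(Y,\psi,Z,\cT)$ such that:
\begin{itemize}
\item[$(i)$] $Y$ and $Z$ are disjoint vertex sets, $|Z|\le\gamma$, and $\psi$ is a feasible coloring of $G[Y]$;
\item[$(ii)$] $\cT$ is a frame of $G-(Y\cup Z)$ whose pieces are small;
\item[$(iii)$] every feasible coloring of $G$ extends the coloring $\psi$ of some quadruple in the list.
\end{itemize}
\end{lemma}

{\bf Proof.} We select three sets $W_1,W_2,W_3$ in succession, in all possible ways. Each selection yields at most one quadruple.

\medskip

{\bf Step 1.} No $d$ induced copies of $S_{t,t,t}$ in $G$ are pairwise anticomplete. By Lemma \ref{lem:catch}, we find a set $F_1$ of at most $h(3t+1,d)$ guards catching all copies. Let $W_1$ be a choice for $F_1$. By Observation \ref{obs:choice} $(ii)$, the graph $G_1=G-(W_1\cup V(F_1))$ is $S_{t,t,t}$-free.

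\medskip

{\bf Step 2.} Let $\cX$ be the set of classes of $G_1$ that contain a heavy vertex of $G_1$. By Lemma \ref{lem:heavy}, $|\cX|<\lambda$. Let $W_2$ be a choice for $\cX$, and put $G_2=G_1-W_2$.

\begin{clai}\label{cl:few}
$G_2$ has fewer than $\lambda$ heavy vertices.
\end{clai}

{\em Proof.} Each $4$-cycle of $G_1$ lies in one class and meets both of its sides. Deleting $W_2$ therefore destroys exactly the $4$-cycles in members of $\cX$. So each class of $G_1$ outside $\cX$ is a class of $G_2$ with the same sides, and each other vertex of $G_2$ forms a class by itself.

Let $v\in V(G_2)$ be light in $G_1$, with witness $F$. Removing from $F$ the vertices in $W_2$ and the classes in $\cX$ leaves a set $F'$ of guards of $G_2$. The removed guards catch no subset of $V(G_2)$. Hence $R_{G_2}(v,F')\subseteq R_{G_1}(v,F)$, and $v$ is light in $G_2$.

Every heavy vertex of $G_2$ is thus heavy in $G_1$, and so forms a class of $G_2$ by itself. The claim follows from Lemma \ref{lem:heavy} applied to $G_2$.
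\hfill $\diamond$

\medskip

{\bf Step 3.} Let $A$ be the set of heavy vertices of $G_2$. Lemma \ref{lem:frame}, applied to $G_2-A$, gives a set $S$ of at most $3t+23$ light vertices of $G_2$, and a frame $\cT_0$ with small pieces of the graph
\[
G_3=G_2-(A\cup N_{G_2}[S]).
\]
Take a witness in $G_2$ for each vertex of $S$, and let $F_3$ be the union of these witnesses. Let $W_3$ be a choice for $F_3$. Put
\begin{align*}
W&=W_1\cup W_2\cup W_3,\\
Z_0&=V(F_1)\cup A\cup S\cup V(F_3),\\
G_4&=G-(W\cup Z_0).
\end{align*}
Then $G_4$ is an induced subgraph of $G_2-(A\cup S)$, and its vertex set avoids $F_3$. Call a component of $G_4$ {\em near} if it contains a neighbor of some $v\in S$. Such a component is contained in $R_{G_2}(v,F)$, where $F\subseteq F_3$ is the witness for $v$. Hence:
\begin{equation}\label{eq:near}
\mbox{Near components are small, and all other components of $G_4$ lie in $G_3$.}
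\end{equation}

{\bf Step 4.} Let $Y$ be the union of $W$ and all triangles of $G$ that meet $W$. Let $\psi$ color $W$ white and $Y\setminus W$ black. If $\psi$ is not a feasible coloring of $G[Y]$, discard this selection. Otherwise let $Z$ consist of the vertices outside $Y$ that lie in $Z_0$ or in a triangle of $G$ meeting $Z_0$. Put $G_5=G-(Y\cup Z)$, an induced subgraph of $G_4$. Let $\cT$ consist of those members of $\cT_0$ that lie in $G_5$ but not in a near component. Add $(Y,\psi,Z,\cT)$ to the list.

\medskip

The number of selections is at most $2^{h(3t+1,d)+\lambda+(3t+23)\kappa}$. Since the triangles of $G$ are disjoint, $|Z|\le3|Z_0|$, which is also bounded in terms of $d$ and $t$. This gives $\gamma$ and $(i)$, and all steps take polynomial time.

For $(ii)$, note that each triangle of $G$ either lies in $G_5$ or is disjoint from it, again because the triangles are disjoint. Let $D$ be a component of $G_5$. If $D$ lies in a near component, then it is small and contains no vertex of $V(\cT)$. Otherwise $D$ lies in $G_3$ by (\ref{eq:near}), and $D\cap V(\cT_0)=D\cap V(\cT)$. So vertices of $D$ that are coupled for $\cT$ in $G_5$ are coupled for $\cT_0$ in $G_3$, and each piece of $\cT$ in $D$ lies in a piece of $\cT_0$. This proves $(ii)$.

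For $(iii)$, let $\varphi$ be a feasible coloring of $G$. By Observation \ref{obs:choice} $(i)$, we can select $W_1$, $W_2$ and $W_3$ so that they are white under $\varphi$. By Observation \ref{obs:forced} $(ii)$, the vertices of $Y\setminus W$ are then black and have their mates in $Y$. So $\psi$ is the restriction of $\varphi$ to $Y$, and it is feasible.
\qed

\section{Combining the Pieces of a Frame}\label{sec:combine}

We now solve each of the cases in Lemma \ref{lem:cases}. The mates of the vertices in $Z$ can be located in polynomially many ways, but each piece distinguishes only boundedly many of them.

\begin{lemma}\label{lem:combine}
Let $\gamma$ be fixed. Suppose we are given an instance $(G,c)$, a set $Z$ of at most $\gamma$ vertices, and a frame $\cT$ of $G-Z$. In polynomial time one can construct, for each piece $Q$, at most $8\cdot3^\gamma$ instances on induced subgraphs of $G[Q\cup Z]$, such that $\opt(G,c)$ can be computed in polynomial time from their optima.
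\end{lemma}

{\bf Proof.} For a piece $Q$, let $\partial Q=N(Q)\cap V(\cT)$. If $\partial Q$ contains vertices $a,b$ of different triangles, then they are coupled, and a third vertex of $\partial Q$ would be coupled with $a$ or with $b$. So $\partial Q$ is empty, or lies in one triangle, or is a coupled pair. In particular $|\partial Q|\le3$.

\medskip

{\em The instances.} Take a piece $Q$, a coloring of $Z\cup\partial Q$, and a set $Z_Q$ of black vertices of $Z$. We define an instance on $G[Q\cup Z_Q]$. At the vertices of $Z_Q$, black costs $0$ and white is forbidden. A vertex of $Q$ keeps its costs, except that we forbid every color occurring on its neighbors in $\partial Q\cup(Z\setminus Z_Q)$. This gives at most $8\cdot3^\gamma$ instances for $Q$. Assume that their optima are known.

\medskip

{\em Guessing the behavior of $Z$.} In a feasible coloring, each black vertex of $V(\cT)$ has its mate in its own triangle. So the mate of a black vertex of $Z$ lies in $Z$ or in a piece. A {\em guess} consists of
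\begin{itemize}
\item a coloring of $Z$ in which no two white vertices are adjacent and no black vertex has two black neighbors in $Z$, and
\item for each black vertex of $Z$ without a black neighbor in $Z$, a piece that is to contain its mate.
\end{itemize}
There are at most $(|V|+2)^\gamma$ guesses, and every feasible coloring agrees with one of them. Fix a guess, and let $Z_Q$ be the set of vertices assigned to the piece $Q$. The feasible colorings of finite cost that agree with the guess arise as follows.

First choose a coloring $\chi$ of $V(\cT)$ with exactly one white vertex in each triangle. The ends of each edge between two triangles, and of each edge between $V(\cT)$ and $Z$, must get different colors. Then choose, independently for each piece $Q$, a feasible coloring of finite cost of the instance determined by $Q$, $Z_Q$ and the colors on $Z\cup\partial Q$. These conditions are necessary. They are also sufficient: no edge has two white ends, a black vertex of $Q$ can have black neighbors only in $Q\cup Z_Q$, a vertex of $Z_Q$ can have them only in $Q$, and all other black vertices have none besides their mates in $Z$ or in their triangles.

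An edge between two triangles joins a coupled pair. Therefore the least cost for given $\chi$, apart from a term that does not depend on $\chi$, has the form
\begin{equation}\label{eq:objective}
\sum_{T\in\cT}g_T(a_T)\;+\sum_{\{a,b\}\ \mathrm{coupled}}g_{ab}(\chi(a),\chi(b)),
\end{equation}
where $a_T$ is the white vertex of $T$. The table $g_T$ collects the costs on $T$, the conditions on edges from $T$ to $Z$, and the optima for the pieces with $\emptyset\ne\partial Q\subseteq T$. The table $g_{ab}$ collects the condition on the edge $ab$, if it exists, and the optima for the pieces with $\partial Q=\{a,b\}$. A violated condition contributes $\infty$.

\medskip

{\em Minimizing $(\ref{eq:objective})$.} Let $L$ be the sum of the absolute values of all finite table entries, and replace $\infty$ by $2L+1$. A value of (\ref{eq:objective}) was infinite exactly if it now exceeds $L$. Write $1$ for white and $0$ for black.

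Build a weighted multigraph $\Gamma$ with one node for each $T\in\cT$, and with the following further nodes and edges. For each uncoupled vertex $a\in T$, join $T$ to a new node by an edge of weight $g_T(a)$; this edge means that $a$ is white. For each coupled pair $a\in T$, $b\in T'$, add a new node $w$ and three edges:
\[
\begin{array}{lll}
\mbox{edge} & \mbox{meaning} & \mbox{weight}\\[2pt]
Tw & \mbox{only $a$ is white} & g_T(a)+g_{ab}(1,0)-g_{ab}(0,0)\\
T'w & \mbox{only $b$ is white} & g_{T'}(b)+g_{ab}(0,1)-g_{ab}(0,0)\\
TT' & \mbox{both are white} & g_T(a)+g_{T'}(b)+g_{ab}(1,1)-g_{ab}(0,0)
\end{array}
\]
A matching uses at most one of these three edges; using none means that $a$ and $b$ are black. Since the coupled pairs are disjoint, the matchings of $\Gamma$ that cover all nodes in $\cT$ correspond bijectively to the colorings $\chi$ with one white vertex in each triangle. The weight of such a matching is (\ref{eq:objective}) minus the constant $\sum g_{ab}(0,0)$.

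To find a lightest such matching, subtract a sufficiently large number from the weight of each edge, once for each of its ends in $\cT$, and apply Edmonds' weighted matching algorithm \cite{Edm}. The least total cost over all guesses is $\opt(G,c)$.
\qed

\section{A Polynomial-Time Algorithm for DIM on $dS_{t,t,t}$-Free Graphs}\label{sec:algorithm}

Let $\gamma\ge1$ be the constant of Lemma \ref{lem:cases}.

\medskip

{\bf Algorithm DIM-$dS_{t,t,t}$}

\medskip

\noindent
{\bf Given:} An instance $(G,c)$, where $G$ is $dS_{t,t,t}$-free and has $n$ vertices.

\noindent
{\bf Task:} Compute $\opt(G,c)$.

\begin{enumerate}
\item[(a)] If $n\le6\gamma$, try all colorings and STOP.

\item[(b)] While two triangles intersect, apply the Reduction Step to a white vertex given by Observation \ref{obs:forced} $(iii)$, and record its cost. If $G^{\square}$ is then not bipartite, return $\infty$ and STOP.

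$\{$Now $G$ is clean.$\}$

\item[(c)] Compute the list of Lemma \ref{lem:cases}.

\item[(d)] For each $(Y,\psi,Z,\cT)$ in the list, apply the Reduction Step $(Y,\psi)$. Construct the instances of Lemma \ref{lem:combine} for $G-Y$, $Z$ and $\cT$, and solve each of them once, recursively. From their optima compute the optimum of the reduced instance, and add the cost of $\psi$.

\item[(e)] Return the least value found in (d), or $\infty$ if the list is empty, plus the costs recorded in (b).
\end{enumerate}

{\bf Proof of Theorem \ref{thm:main}.} All recursive calls are made on induced subgraphs of $G$, and these are $dS_{t,t,t}$-free. Correctness follows by induction from the property of the Reduction Step, Lemma \ref{lem:cases} $(iii)$ and Lemma \ref{lem:combine}.

Apart from its recursive calls, a call takes polynomial time. Every finite cost passed down is $0$ or one of the original costs, so all numbers have polynomial length. An instance created for a piece $Q$ has at most $|Q|+\gamma\le n/2+\gamma\le 2n/3$ vertices. Thus the depth of the recursion is at most $\log_{3/2}n$.

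For each quadruple, the pieces are disjoint, and $|Q|+\gamma\le(\gamma+1)|Q|$. So the instances created by a call on $n$ vertices have at most $\beta n$ vertices in total, where
\[
\beta=8\gamma(\gamma+1)3^\gamma .
\]
Hence there are at most $\beta^i n$ calls at depth $i$, and $O(n^{1+\log_{3/2}\beta})$ calls altogether. As $\beta$ depends only on $d$ and $t$, the running time is polynomial.
\qed

\section{A Linear-Time Algorithm for DIM on $P_t$-Free Graphs}\label{sec:linear}

This section is independent of Sections \ref{sec:structure}--\ref{sec:algorithm}. We grow a path into the unsolved part of the graph, in the manner of Gy\'arf\'as \cite{Gya}, and destroy the $4$-cycles through its vertices as we go. The depth of the recursion is then bounded by the following theorem.

\begin{theorem}[Galvin, Rival and Sands \cite{GRS}]\label{thm:GRS}
For every $t$ there is a number $\ell(t)$ such that every graph containing a path on $\ell(t)$ vertices has an induced $P_t$ or a (not necessarily induced) subgraph $K_{2t,2t}$.
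\end{theorem}

Fix an instance $(G,c)$ in which $G$ is $P_t$-free. For $C\subseteq V$ and $v\notin C$, define
\begin{align*}
B_C(v)&=\{b\in C: b \mbox{ has at least two neighbors in } N(v)\cap C\},\\
A_C(v)&=\{a\in N(v)\cap C: a \mbox{ has a neighbor in } B_C(v)\}.
\end{align*}

\begin{observation}\label{obs:AB}
Every $4$-cycle that consists of $v$ and three vertices of $C$ meets both $A_C(v)$ and $B_C(v)$. In every feasible coloring of $G$, one of these two sets is entirely white.
\end{observation}

{\bf Proof.} The first statement follows from the definitions. Each vertex of $A_C(v)$ is next to $v$ on a $4$-cycle, and each vertex of $B_C(v)$ is opposite to $v$ on a $4$-cycle. By Observation \ref{obs:forced} $(i)$, $A_C(v)$ is white if $v$ is black, and $B_C(v)$ is white if $v$ is white.
\qed

\medskip

Let $Z\subseteq V\setminus C$ and $Z'\subseteq Z$. Given a coloring of $C$, regard $Z$ as black and $N(C)\setminus Z$ as white. The coloring {\em fits} $(Z,Z')$ if
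\begin{itemize}
\item no white vertex of $C$ has a white neighbor, and each black vertex of $C$ has exactly one black neighbor;
\item each vertex of $Z'$ has exactly one black neighbor in $C$, and the vertices of $Z\setminus Z'$ have none.
\end{itemize}
In the following procedure, $Q$ is the latest segment of the growing path, and $z$ is its next vertex.

\medskip

{\bf Procedure Table$(C,z,Z,Q)$}

\medskip

\noindent
{\bf Given:} A set $C$ inducing a connected subgraph, a vertex $z\in C$, and sets $Z,Q\subseteq V\setminus C$.

\noindent
{\bf Task:} Compute values $\tau(Z')$, for all $Z'\subseteq Z$, that satisfy Lemma \ref{lem:table} below.

\begin{enumerate}
\item Set all $\tau(Z'):=\infty$.

\item List the sets $W$ obtained by taking, for each $v\in Q$, one of $A_C(v)$ and $B_C(v)$, forming the union, and then either adding $z$ or not. Discard $W$ if one of its vertices has a neighbor in $W$ or outside $C\cup Z$. Carry out Steps 3--5 for each remaining $W$.

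\item Color $W$ white. If $z\in W$, put $Z^+=Z$. Otherwise color $z$ black and put $Z^+=Z\cup\{z\}$. Let $c_0$ be the cost of the colors on $W\cup\{z\}$.

\item Let $C_1,\ldots,C_p$ be the components of $G[C\setminus(W\cup\{z\})]$. For each $j$, take a shortest path in $G[C]$ from $z$ to $C_j$. Let $z_j\in C_j$ be its last vertex, and let $Q_j$ be the set of its other vertices. Call Table$(C_j,z_j,Z^+,Q_j)$, and let $\tau_j$ be the result.

\item For each $Z'\subseteq Z$, put
\[
D=\begin{cases}
Z' & \mbox{if $z$ is white,}\\
Z'\cup\{z\} & \mbox{if $z$ is black and } N(z)\cap Z=\emptyset,\\
Z'\setminus\{z'\} & \mbox{if $z$ is black and } N(z)\cap Z=\{z'\}\subseteq Z'.
\end{cases}
\]
If none of these cases applies, skip $Z'$. Otherwise compute the minimum of $c_0+\sum_{j}\tau_j(D_j)$ over all partitions of $D$ into possibly empty sets $D_1,\ldots,D_p$. If it is less than $\tau(Z')$, make it the new value of $\tau(Z')$. (For $p=0$, such a partition exists only if $D=\emptyset$.)
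\end{enumerate}

The algorithm calls Table$(C,z,\emptyset,\emptyset)$ for each component $C$ of $G$, with an arbitrary $z\in C$, and returns the sum of the values $\tau(\emptyset)$.

\begin{lemma}\label{lem:table}
The values computed by Table$(C,z,Z,Q)$ have the following properties.
\begin{itemize}
\item[$(i)$] Each finite $\tau(Z')$ is the cost of a coloring of $C$ that fits $(Z,Z')$.
\item[$(ii)$] Let $\varphi$ be a feasible coloring of $G$ that is black on $Z$ and white on $N(C)\setminus Z$, and let $Z'$ be the set of vertices of $Z$ whose mates lie in $C$. Then $\tau(Z')$ is at most the cost of $\varphi$ on $C$.
\end{itemize}
\end{lemma}

{\bf Proof.} We use induction on $|C|$. Note that
\begin{equation}\label{eq:border}
N(C_j)\setminus Z^+\subseteq W\cup(N(C)\setminus Z).
\end{equation}

$(i)$: Combine the colors from Step 3 with colorings of the $C_j$ that fit $(Z^+,D_j)$. By (\ref{eq:border}), the vertices of each $C_j$ satisfy their conditions. Those of $W$ do so by the test in Step 2. Each vertex of $D$ has exactly one black neighbor in $C_1\cup\dots\cup C_p$, and the other vertices of $Z^+$ have none. By the definition of $D$, this gives the required number of black neighbors to the vertices of $Z$, and to $z$ if it is black.

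$(ii)$: By Observation \ref{obs:AB}, one of the listed sets $W$ is white under $\varphi$ and contains $z$ exactly if $\varphi(z)$ is white. This set is not discarded, and Step 3 agrees with $\varphi$. By (\ref{eq:border}), $\varphi$ satisfies the hypothesis of $(ii)$ for each recursive call. Let $D_j$ be the set of vertices of $Z^+$ whose mates lie in $C_j$. Then $D$ is defined and $D_1,\ldots,D_p$ partition it, so the assertion follows by induction.
\qed

\begin{lemma}\label{lem:depth}
The depth of the recursion is less than $\ell(t)$.
\end{lemma}

{\bf Proof.} Consider nested calls with arguments $(C^i,z^i,Z^i,Q^i)$ for $0\le i\le k$, starting from an initial call. For $i\ge1$, the set $Q^i\subseteq C^{i-1}\setminus C^i$ forms a path from $z^{i-1}$ to a neighbor of $z^i$. Shortest paths are induced, so $1\le|Q^i|<t$. The concatenation of $Q^1,\ldots,Q^k$ is a path $P$ with at least $k$ vertices.

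Suppose that $G[V(P)]$ has a subgraph $K_{2t,2t}$. Let $v$ be its first vertex along $P$, say $v\in Q^i$. The segments $Q^i$ and $Q^{i+1}$ have at most $2t-2$ vertices together. So each part of the $K_{2t,2t}$ has at least two vertices in segments $Q^j$ with $j\ge i+2$, and these segments lie in $C^{i+1}$. Thus some $4$-cycle consists of $v$ and three vertices of $C^{i+1}$. By Observation \ref{obs:AB}, this cycle meets the set $W$ used in call $i$. But $W$ contains neither $v$ nor a vertex of $C^{i+1}$, a contradiction.

Theorem \ref{thm:GRS}, applied to $G[V(P)]$, now gives $k<\ell(t)$.
\qed

\medskip

{\bf Proof of Theorem \ref{thm:linear}.} For a component $C$ of $G$, the colorings that fit $(\emptyset,\emptyset)$ are the feasible colorings of $G[C]$. By Lemma \ref{lem:table} $(i)$, the returned value is at least $\opt(G,c)$, and by $(ii)$ it is at most $\opt(G,c)$.

In every call, $|Q|<t$, and $|Z|<\ell(t)$ by Lemma \ref{lem:depth}. Put $\|C\|=\sum_{u\in C}(1+\deg_G u)$. We check that the work in a call, apart from its recursive calls, is $O(\|C\|)$ with a constant depending only on $t$. The sets $N(v)\cap C$, $B_C(v)$ and $A_C(v)$, the test in Step 2 and the components $C_j$ are all obtained by scanning the adjacency lists of the vertices of $C$. Membership in the current sets is stored in a bounded number of arrays for each depth, which are reset after use. One breadth-first search from $z$ in $G[C]$ gives all the paths in Step 4, and each path is read off in $O(t)$ steps. For Step 5, we process $C_1,\ldots,C_p$ in order and keep the best partial sum for each subset of $Z^+$; this takes $O(3^{|Z^+|})$ steps for each component.

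A call considers at most $2^t$ sets $W$, and for each of them the $C_j$ are disjoint subsets of $C$. So the values $\|C\|$ of the calls at depth $i$ add up to at most $2^{ti}(n+2m)$. Summing over $i<\ell(t)$ gives the bound $f(t)(n+m)$.
\qed

\end{document}
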